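\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cJ{\mathcal{J}}
\newcommand\cT{\mathcal{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cR{\mathcal{R}}
\newcommand\one{\mathbf{1}}
\newcommand\sd{\mathsf{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{A single equation for abundant affine hypersurfaces}
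\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'es and Vollmer have shown that abundant manifolds, which encode a class of second-order conformally superintegrable systems, correspond to non-degenerate hypersurfaces in $\R^{n+1}$ subject to three conditions. For $n\ge3$ these are Weyl flatness, an equation for the Schouten tensor, and the vanishing of a trace-free quartic form.

We classify the hypersurfaces that satisfy the quartic condition alone, for all $n\geq2$ and in every signature. In definite and Lorentzian signature, and for $n\le4$, they are abundant, with the exception of the central quadrics, two families of hypersurfaces of revolution, and determinantal cubics in dimensions $5$, $8$, $14$ and $26$. In every other signature there are further solutions. These are given by the exponential map of the metrised Jordan algebras with $(L_{a^2}-L_a^2)^2=0$. We also show that a hypersurface is abundant precisely if the tube over it is spherical.
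\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much has to be assumed about an affine hypersurface for it to come from an abundant superintegrable system. We first describe the background and the results informally. Definitions follow in Section~\ref{sec:prelim}.

A relative normalisation equips a non-degenerate hypersurface $f:M^n\to\R^{n+1}$ with a metric $G$ and a cubic form $C$, and these determine $f$ up to affine transformations. Conditions on the covariant derivative of $C$ are a traditional theme of affine differential geometry. The best understood case is that of a parallel cubic form. The convex Blaschke hypersurfaces with this property were classified by Hu, Li and Vrancken \cite{HLV}, and Hildebrand related the condition to Jordan algebras \cite{Hil1,Hil2}.

Abundant systems are second-order conformally superintegrable systems with the largest possible number of linearly independent integrals. Their structural equations were found by Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2,KSV3}, and a solution of these equations is called an abundant manifold. The main result of Cort\'es and Vollmer \cite{CV} identifies abundant manifolds with the relative hypersurface normalisations that satisfy three conditions. For $n\geq3$, the metric has to be Weyl flat, its Schouten tensor is prescribed in terms of $C$, and a trace-free quartic form has to vanish. The last condition can be written as
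\begin{equation}\label{eq:intro}
(\nabla^G_XC)(X,X,X)=G\bigl(\hat C(X,X),\hat C(X,X)\bigr)\quad\text{for all complex null vectors }X.
\end{equation}
For $n=2$, it is accompanied by a scalar equation and by an equation of order five in $f$. Related work connects abundant systems on spaces of constant curvature with Hessian and Frobenius structures \cite{AV,V1,V2}, and studies superintegrability by tractor calculus \cite{GGK}. We are not aware of earlier results on the extent to which the three conditions depend on each other.
\smallskip

Our first main result lists all solutions of \eqref{eq:intro}, in every dimension and signature and with no further hypothesis. There are three types. The first consists of the hypersurfaces $\la\one,e^y\ra=0$ in $\cJ/\R\one$, where $\cJ$ is a metrised Jordan algebra in which $(L_{a^2}-L_a^2)^2=0$. These are abundant exactly when $\cJ$ is associative. The second type consists of the central quadrics and of two families of hypersurfaces of revolution. The third consists of the cubics $\det=1$ in the algebras of Hermitian $3\times3$ matrices.

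Our second main result is the resulting sharp form of the correspondence of \cite{CV}. If $G$ is definite or Lorentzian, or if $n\leq4$, then every solution of \eqref{eq:intro} defines an abundant manifold, unless it is of the second or third type. Conformal flatness and the equation for the Schouten tensor thus become conclusions. In every other signature this statement is false. For $n=2$, the equation of order five is a consequence of the other two.
\smallskip

Several ingredients have a history. The exponential hypersurfaces of \emph{associative} algebras are known in CR geometry as bases of spherical tubes, see Dadok and Yang \cite{DY}, Fels and Kaup \cite{FK}, and \cite{FIKK,Isaev}. The Jordan identity appears as the integrability condition of a different fourth-order equation in \cite{Hil2}. The determinantal cubics occur in \cite{HLV} and, as isotropic affine spheres, in \cite{BD}. We recognise them by the link between the eiconal equation and cubic Jordan algebras described by Tkachev \cite{Tk}. The bundle on which we compute is modelled on the conformal tractor bundle \cite{BEG}.
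\medskip

The paper is organised as follows. Section~\ref{sec:prelim} collects what we need about hypersurfaces and metrised algebras. In Section~\ref{sec:main} we state the main results (Theorems~\ref{thm:class} and~\ref{thm:corr}), prove the classification for $n\geq3$, and derive the correspondence from it. Section~\ref{sec:2D} completes the classification by treating surfaces. Section~\ref{sec:ex} contains examples and the relation with spherical tubes. One longer computation is placed in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative normalisations}
We follow the conventions of \cite[\S2 and \S4]{CV}, see also \cite{NS}. Throughout, $M$ is a connected oriented manifold of dimension $n\geq2$, and $f:M\to\R^{n+1}$ is a smooth non-degenerate immersion. A transversal field $\xi$ is a \emph{relative normalisation} if
\[
\bar\nabla_XY=\nabla_XY+G(X,Y)\xi,\qquad \bar\nabla_X\xi=-\hat A(X),
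\]
where $\bar\nabla$ is the flat connection of $\R^{n+1}$. Its co-normal $\Xi$ annihilates $TM$ and satisfies $\Xi(\xi)=1$ and $(\bar\nabla_X\Xi)(Y)=-G(X,Y)$. Every nowhere vanishing co-normal field belongs to a unique relative normalisation. We write $D$ for the Levi-Civita connection of $G$ and $\hat C=\nabla-D$. The cubic $C=G(\hat C(\cdot,\cdot),\cdot)=-\frac12\nabla G$ is totally symmetric, and
\[
C(X,X,X)=U(X,X,X)+3u(X)G(X,X)
\]
with $U$ trace-free and $u$ exact. The Blaschke normalisation has $u=0$. By the theorem of Pick and Berwald, $U=0$ precisely for quadrics.

\smallskip\noindent\textbf{Notation.}
We write $\la\cdot,\cdot\ra$ for $G$ and use it to identify vectors with $1$-forms and bilinear forms with endomorphisms. For a bilinear form we put $B[X]=B(X,X)$. We abbreviate $XY=C_XY=\hat C(X,Y)$ and $X^{j+1}=XX^j$. The following polynomials in $X\in TM$ are used throughout:
\[
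Q=\la X,X\ra,\qquad v=X^2,\qquad c=\la v,X\ra,\qquad h=\la v,v\ra,\qquad \cR=X^2X^2-X^4 .
\]
Tensors are extended complex linearly. The sign $\equiv$ denotes equality on the complex null cone $Q=0$, that is, congruence modulo $Q$. For $n\geq3$ this cone is irreducible and normal. Its tangent space at $X\ne0$ is $X^\perp$. For symmetric $B$ we set
\[
(B\wedge G)(X,Y)Z=B(Y,Z)X-B(X,Z)Y+\la Y,Z\ra BX-\la X,Z\ra BY .
\]
This curvature tensor has Ricci contraction $(n-2)B+(\tr B)G$.
\smallskip

The equations of Gauss and Codazzi read
\begin{subequations}
\begin{align}
R^G(X,Y)&=-[C_X,C_Y]+\tfrac12(A\wedge G)(X,Y),\label{eq:gauss}\\
(D_ZC)(X,X,X)-(D_XC)(Z,X,X)&=QA(X,Z)-\la X,Z\ra A[X],\label{eq:codC}\\
(D_ZA)[X]-(D_XA)(X,Z)&=A(v,Z)-A(X,XZ).\label{eq:codA}
\end{align}
\end{subequations}
Under a rescaling $\Xi'=\Omega^2\Xi$ with $\Upsilon=d\ln|\Omega|$, one has $G'=\Omega^2G$ and
\begin{equation}\label{eq:conf}
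v'=v-2\Upsilon(X)X-Q\Upsilon,\qquad A'[X]=A[X]+4\Upsilon(X)^2-2(D\Upsilon)[X]-2\Upsilon(v).
\end{equation}

\subsection{Abundant hypersurfaces}
Put $\mathscr U(X,Y)=\tr(U_XU_Y)$, and let $\mathfrak U$ be the quartic form $|\hat U(X,X)|^2$. Following \cite{CV}, a relative normalisation with $n\geq3$ is \emph{abundant} if
\begin{gather}
\Pi_{\mathrm{Sym}^4_0}\bigl(DU-\mathfrak U-4\,U\otimes u\bigr)=0,\tag{Q}\label{Q}\\
\mathrm{Weyl}^G=0,\tag{W}\label{W}\\
Du=\mathsf P^G+u\otimes u-\tfrac12|u|^2G+\tfrac1{n-2}\Bigl(\mathscr U+\tfrac{n-6}{2(n+2)(n-1)}|U|^2G\Bigr).\tag{P}\label{P}
\end{gather}
Here $\mathsf P^G$ is the Schouten tensor, and $\Pi_{\mathrm{Sym}^j_0}$ projects onto the symmetric trace-free part. For $n=2$, one requires \eqref{Q} and two further conditions, which for the Blaschke normalisation are
\begin{align}
\Scal^G&=-2|U|^2,\tag{P$_2$}\label{P2}\\
\Pi_{\mathrm{Sym}^3_0}D\Div U&=3|U|^2U.\tag{X$_2$}\label{X2}
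\end{align}
It is shown in \cite{CV} that each of these conditions is independent of the relative normalisation. The main result there \cite[Theorems 2, 3 and 5]{CV} is the following. For simply connected $M$, the assignment $g=G$, $S=3U$, $dt=3u$ is a bijection from abundant normalisations, up to affine transformations, to abundant manifolds $(M,g,S,t)$, up to adding a constant to~$t$. This is the only fact about abundant manifolds that we use.

We have $(D_XC)(X,X,X)\equiv(D_XU)(X,X,X)$ and $v\equiv\hat U(X,X)+2u(X)X$. Hence \eqref{Q} is equivalent to $(D_XC)(X,X,X)\equiv h$, which is \eqref{eq:intro}.

\subsection{Metrised algebras}
A \emph{metrised algebra} is a finite-dimensional commutative algebra with a non-degenerate symmetric bilinear form such that $T(a,b,z)=\la ab,z\ra$ is totally symmetric. We denote multiplication by $a$ by $L_a$ and put
\[
J_a=L_{a^2}-L_a^2,\qquad \rho(a)=J_aa^2=a^2a^2-a^4 .
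\]
The commutator $[L_a,L_b]$ is an algebraic curvature tensor with Jacobi operators $J_ab=[L_b,L_a]a$. If there is a unit $\one$, then $J_a\one=0$ and $\rho(a+t\one)=\rho(a)\perp\one$.

Let $H$ be the symmetric $4$-linear form with $H(a,a,a,a)=\la a^2,a^2\ra$, and let $H_z=H(z,\cdot,\cdot,\cdot)$. We write $\rho'_a$ for the differential of $\rho$ at $a$, and $\dot\rho[E]$ for the first variation of $\rho$ when $T$ varies in the direction $E$ and the metric is fixed.

\begin{lem}\label{lem:alg}
In every metrised algebra,
\begin{subequations}
\begin{align}
2\rho'_a(a^2)+3(\rho'_a)^*(a^2)&=10\,a\rho(a),\label{eq:S1}\\
9\,\dot\rho[H_a](a)&=7\bigl(\rho'_a(a^2)+a\rho(a)\bigr).\label{eq:S2}
\end{align}
If $\rho=0$, then the algebra is a Jordan algebra and
\begin{equation}\label{eq:S3}
3\,\dot\rho[H_z](a)=4J_a^2z .
\end{equation}
\end{subequations}
\end{lem}
\begin{proof}
Put $L_j=L_{a^j}$. In the direction $H_z$, the product $ab$ varies by $\frac13(L_{ab}+L_aL_b+L_bL_a)z$. The Leibniz rule gives
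\begin{align*}
\rho'_a&=4L_2L_1-L_1L_2-L_3-2L_1^3,\\
3\dot\rho[H_z](a)&=\bigl(L_{\rho(a)}+4L_2^2+4L_2L_1^2-2L_1L_3-L_3L_1-2L_1^2L_2-L_1L_2L_1-2L_1^4\bigr)z .
\end{align*}
With $p=a^5$, $q=a^2a^3$ and $r=a(a^2a^2)$ we obtain $a\rho(a)=r-p$, $\rho'_a(a^2)=3q-r-2p$, $(\rho'_a)^*(a^2)=4r-2q-2p$ and $3\dot\rho[H_a](a)=7(q-p)$. This proves the first two identities. If $\rho=0$, then $5[L_2,L_1]=\rho'_a-(\rho'_a)^*=0$, which is the Jordan identity. Moreover $L_3=3L_1L_2-2L_1^3$, and \eqref{eq:S3} follows.
\end{proof}

We use the following classical facts \cite{Jac}.
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} (Shirshov--Cohn) The free unital Jordan algebra on two generators consists of the elements of the free associative algebra that are invariant under reversal of words.
\item\label{J2} A finite-dimensional unital complex Jordan algebra with no idempotents other than $0$ and $\one$ is the sum of $\C\one$ and a nilpotent ideal.
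\item\label{J3} A Jordan algebra with non-degenerate generic trace form is a direct sum of simple ideals. The simple complex Jordan algebras of degree three are the complexifications of $\mathrm{Herm}_3(\mathbb K)$, $\mathbb K=\R,\C,\mathbb H,\mathbb O$, of dimensions $6,9,15,27$.
\end{enumerate}

\section{Correspondence between abundant manifolds and quasi-abundant hypersurfaces}\label{sec:main}

\begin{defn}
A non-degenerate hypersurface is \emph{quasi-abundant} if it satisfies \eqref{Q}.
\end{defn}

\begin{defn}\label{defn:models}
The \emph{models} are the following hypersurfaces, where $q$ denotes a non-degenerate quadratic form.
\begin{enumerate}
\item[\textup{(E)}] Let $\cJ$ be a real metrised Jordan algebra of dimension $n+2$ with a null unit $\one$, such that $J_a^2=0$ for all $a$. The model $\Sigma_\cJ$ is the component through the origin of
\[
\{\,y+\R\one\ :\ \la\one,e^y\ra=0\,\}\subset\cJ/\R\one .
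\]
\item[\textup{(R)}] The central quadrics $q=1$, and the hypersurfaces
\begin{align}
\tfrac12q(x)&=\varphi(z), & x&\in\R^n, & &\varphi'''=2\varphi\varphi''-\varphi'^2\neq0,\tag{R1}\label{R1}\\
\tfrac12q(x)-wz&=\varphi(z), & x&\in\R^{n-1}, & &z^2\varphi''-2z\varphi'+2\varphi=e^{z^3}.\tag{R2}\label{R2}
\end{align}
\item[\textup{(D)}] The component through the unit of $\{N=1\}$, where $N$ is the generic norm of a real form of a simple complex Jordan algebra of degree three. Here $n\in\{5,8,14,26\}$.
\end{enumerate}
A hypersurface is \emph{of type} \textup{(E)}, \textup{(R)} or \textup{(D)} if, on a dense open subset of $M$, it is locally affinely congruent to a model of that type.
\end{defn}

\begin{thm}\label{thm:class}
Let $n\geq2$. A non-degenerate hypersurface of any signature is quasi-abundant if and only if it is of type \textup{(E)}, \textup{(R)} or \textup{(D)}. The types exclude each other. In types \textup{(E)} and \textup{(D)}, all of $f(M)$ lies in one model, up to an affine transformation. The hypersurface is abundant if and only if it is of type \textup{(E)} with $\cJ$ associative.
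\end{thm}

\begin{thm}\label{thm:corr}
Let $M^n$, $n\geq2$, be simply connected, let $(f,\xi)$ be a relative normalisation satisfying \eqref{Q}, and let $dt=3u$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume that $G$ is definite or Lorentzian, or that $n\leq4$. Then $(M,G,3U,t)$ is an abundant manifold if and only if $f$ is not of type \textup{(R)} or \textup{(D)}.
\item In every other signature, the conclusion of \textup{(i)} fails for some polynomial graph.
\item For $n\geq3$ and in any signature, \eqref{W} holds if and only if $f$ is abundant or of type \textup{(R)}, and \eqref{P} holds if and only if $f$ is of type \textup{(E)}.
\item For $n=2$, \eqref{P2} implies \eqref{X2}.
\end{enumerate}
\end{thm}

In particular, Weyl flatness can be deleted from the definition of an abundant hypersurface precisely in the signatures of part (i). Sections~\ref{sec:K}--\ref{sec:models} are valid for all $n\geq2$.

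\subsection{The obstruction to abundance}\label{sec:K}
Let $(f,\xi)$ be quasi-abundant. We define a symmetric bilinear form $b$ and a curvature tensor $K$ by
\begin{equation}\label{eq:b}
(D_XC)(X,X,X)=h+Q\,(8b+\tfrac32A)[X],\qquad K(X,Y)=[C_X,C_Y]+(b\wedge G)(X,Y).
\end{equation}
Polarising the first equation and adding three times \eqref{eq:codC}, we find
\begin{equation}\label{eq:DC}
(D_ZC)(X,X,X)=\la Z,X^3\ra+4\la X,Z\ra b[X]+Q\,(4b+\tfrac32A)(X,Z).
\end{equation}
To state the integrability condition of this equation we introduce
\begin{align*}
\Lambda(B)&=B[X]v-c\,BX-B(X,v)X+Q\bigl(2Bv-X(BX)\bigr),\\
\Theta^0_Z[X]&=(D_Zb)[X]+\tfrac12A(Z,v)+\tfrac23\bigl(b(Z,v)-b(X,XZ)\bigr),\qquad \theta=\Theta^0_X[X],
\end{align*}
where $B$ and $\Theta^0_Z$ are symmetric bilinear forms. Note that $\Lambda(B)\equiv(B\wedge G)(v,X)X$ and $\Lambda(G)=2(Qv-cX)$. The next lemma is proven in Appendix~\ref{app}.

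\begin{lem}\label{lem:ricci}
For all $X,Y\in TM$,
\begin{equation}\label{eq:ricci}
\la\cR+\Lambda(b),Y\ra=3Q\,\Theta^0_Y[X]-\tfrac32Q\,\Theta^0_X(X,Y)-\tfrac32\la X,Y\ra\,\theta .
\end{equation}
In particular, $K(v,X)X\equiv-\frac32\theta X$.
\end{lem}

\begin{lem}\label{lem:Kinv}
The tensor $K$ does not depend on the relative normalisation.
\end{lem}
\begin{proof}
Replacing $\xi$ by $-\xi$ leaves $\hat C$, $b$ and $K$ unchanged. For a rescaling, put $\upsilon=\Upsilon(X)$. Then \eqref{eq:conf} and $D'_XX=D_XX+2\upsilon X-Q\Upsilon$ give
\begin{align*}
\Omega^{-2}(D'_XC')(X,X,X)&=(D_XC)(X,X,X)-4\upsilon c\\
&\qquad+3Q\bigl(2\upsilon^2-(D\Upsilon)[X]+\Upsilon(v)-Q|\Upsilon|^2\bigr),\\
\Omega^{-2}h'&=h-4\upsilon c+Q\bigl(8\upsilon^2-2\Upsilon(v)+Q|\Upsilon|^2\bigr).
\end{align*}
Hence $b'=b+B$ with $B[X]=\Upsilon(v)-\upsilon^2-\frac12Q|\Upsilon|^2$. For $X\perp Y$, replacing $\hat C$ by $\hat C'$ changes $\la[C_Y,C_X]X,Y\ra=\la X^2,Y^2\ra-\la XY,XY\ra$ by $-B[X]\la Y,Y\ra-B[Y]\la X,X\ra$. The two changes cancel in $K$.
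\end{proof}

\begin{prop}\label{prop:K}
A quasi-abundant hypersurface is abundant if and only if $K=0$. For $n\geq3$, \eqref{W} is equivalent to the vanishing of the Weyl part of $K$, and \eqref{P} to $\Ric K=0$. For $n=2$, \eqref{P2} is equivalent to $K=0$ and implies \eqref{X2}.
\end{prop}
\begin{proof}
We use the Blaschke normalisation and put $P=b+\frac12A$. Then \eqref{eq:gauss} reads $R^G=-K+P\wedge G$, which proves the claim on \eqref{W}. The Ricci contraction of $[C_X,C_Y]$ is $-\mathscr U$. Since $D_ZC$ is trace-free, the Laplacian of \eqref{eq:DC} in the variable $X$ gives
\begin{equation}\label{eq:trace}
4\mathscr U+16b+8(\tr b)G+(2n+4)(b+3P)=0 .
\end{equation}
For $n\geq3$, let $e=b-\frac1{n-2}\bigl(\mathscr U-\frac{|U|^2}{2(n-1)}G\bigr)$ be the Schouten tensor of $K$. Then $\mathsf P^G=P-e$, and \eqref{eq:trace} becomes
\[
\mathsf P^G+\tfrac1{n-2}\Bigl(\mathscr U+\tfrac{n-6}{2(n+2)(n-1)}|U|^2G\Bigr)=-\tfrac{4}{3(n+2)}\bigl((n+4)e+(\tr e)G\bigr).
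\]
So \eqref{P} is equivalent to $e=0$.

For $n=2$, let $e=\tr b-\frac12|U|^2$, so that $K$ has scalar curvature $2e$. The trace of \eqref{eq:trace} gives $\tr P=-|U|^2-\frac53e$, hence $\Scal^G=-2|U|^2-\frac{16}3e$. So \eqref{P2} is equivalent to $K=0$. In that case $\tr A=-3|U|^2$, and $\theta\equiv0$ by Lemma~\ref{lem:ricci}. Let $X,\bar X$ be null with $\la X,\bar X\ra=1$. Then $X\bar X=0$ and $v=c\bar X$, and \eqref{eq:DC} yields $(\Div U)[X]=(D_{\bar X}C)(X,X,X)=4b[X]$. Therefore
\[
(D_X\Div U)[X]=4(D_Xb)[X]=-2A(X,v)=-c\tr A=3|U|^2c,
\]
which is \eqref{X2}.
\end{proof}

If $f(M)$ lies in a regular level set of a function $F$, we may take $\Xi=-dF$. Then $G=d^2F$ and $C=-\frac12d^3F$ on $TM$, and $d^2F(\xi,X)=0$. Differentiating the last identity gives $A[X]=d^3F(\xi,X,X)+Q\,d^2F(\xi,\xi)$. Since $(D_XC)(X,X,X)=(\nabla_XC)(X,X,X)+3h$, the first equation in \eqref{eq:b} takes the form
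\begin{equation}\label{eq:level}
8Q\,b[X]=2h-\tfrac12d^4F(X,X,X,X)-3Q\,d^3F(\xi,X,X)-\tfrac32Q^2d^2F(\xi,\xi).
\end{equation}
In particular, \eqref{Q} is equivalent to $d^4F(X,X,X,X)\equiv4h$.

\begin{lem}\label{lem:analytic}
Quasi-abundant hypersurfaces are real-analytic.
\end{lem}
\begin{proof}
Write the hypersurface locally as the graph of a function $\phi$. Then \eqref{Q} prescribes the trace-free part of $d^4\phi$ as a rational function of $d^2\phi$ and $d^3\phi$. The symbols $\zeta\mapsto\zeta(X)^4$, with $X$ null, have no common complex zero other than $\zeta=0$. So the ideal they generate contains all monomials of some degree $d$. After $d-4$ differentiations we can therefore solve, near any given point, for all derivatives of order $d$ as analytic functions of the lower ones. Along rays, the $(d-1)$-jet of $\phi$ then satisfies an analytic ordinary differential equation that depends analytically on the ray.
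\end{proof}

\subsection{A bundle of algebras}\label{sec:bundle}
We extend $G$ to the bundle $\cT=\R\one\oplus TM\oplus\R\nu$ by declaring $\one$ and $\nu$ to be null and orthogonal to $TM$, with $\la\one,\nu\ra=1$. A symmetric form $\beta$, a $1$-form $\gamma$ and a function $\delta$ turn its fibres into metrised algebras with unit $\one$:
\begin{equation}\label{eq:product}
X*Y=XY+\la X,Y\ra\nu+\beta(X,Y)\one,\qquad \nu*X=\beta X+\gamma(X)\one,\qquad \nu*\nu=\gamma+\delta\one .
\end{equation}
The symbols $T,L,J,\rho,H$ now refer to this product. For $X,Y\in TM$, the vector $J_XY$ equals $[C_Y,C_X]X+(\beta\wedge G)(Y,X)X$ modulo $\one$. Expanding $\rho(X)=J_Xv+QJ_X\nu$ gives
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho(X)&=\cR+\Lambda(\beta)+Q\bigl(Q\gamma-\gamma(X)X\bigr)+\sigma(X)\one,\\
\sigma(X)&=\beta[v]-\beta(X,X^3)-Q\la\beta X,\beta X\ra-c\,\gamma(X)+2Q\gamma(v)+Q^2\delta .
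\end{aligned}
\end{equation}
A further symmetric form $P$ defines a metric connection on $\cT$,
\begin{equation}\label{eq:conn}
\cD_Z\one=-Z,\qquad \cD_ZX=D_ZX+\la Z,X\ra\nu+P(Z,X)\one,\qquad \cD_Z\nu=-PZ .
\end{equation}
We put $E_Z=\cD_ZT-H_Z$. Directly from the definitions, $E_Z(\one,\cdot,\cdot)=0$ and
\begin{align}
E_Z(X,X,X)&=(D_ZC)(X,X,X)-\la Z,X^3\ra-4\la X,Z\ra\beta[X]-Q(\beta+3P)(X,Z),\label{eq:E0}\\
E_Z(\nu,X,X)&=(D_Z\beta)[X]+(P-\beta)(Z,v)+\tfrac23\bigl(\beta(Z,v)-\beta(X,XZ)\bigr)\label{eq:E1}\\
&\qquad-\tfrac13Q\gamma(Z)-\tfrac83\la X,Z\ra\gamma(X).\notag
\end{align}
We denote the components that involve $\nu$ by $\Theta_Z[X]=E_Z(\nu,X,X)$, $\Gamma_Z(X)=E_Z(\nu,\nu,X)$ and $\Delta_Z=E_Z(\nu,\nu,\nu)$.

On a quasi-abundant hypersurface we shall choose a function $k$ and take
\begin{equation}\label{eq:choice}
\beta=b-\tfrac34kG,\qquad P=\beta+2kG+\tfrac12A .
\end{equation}
Then \eqref{eq:E0} vanishes by \eqref{eq:DC}, and \eqref{eq:E1} becomes
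\begin{equation}\label{eq:Theta}
\Theta_Z[X]=\Theta^0_Z[X]+2k\,v(Z)-Q\bigl(\tfrac34dk+\tfrac13\gamma\bigr)(Z)-\tfrac83\la X,Z\ra\gamma(X).
\end{equation}
Since $\rho$ is built from $T$ and the parallel metric, we have
\begin{equation}\label{eq:Drho}
\cD_Z\rho=\dot\rho[H_Z]+\dot\rho[E_Z].
\end{equation}
Here $\dot\rho[E_Z](X)$ is the derivative of \eqref{eq:rho} with respect to $(\beta,\gamma,\delta)$ in the direction $(\Theta_Z,\Gamma_Z,\Delta_Z)$.

\begin{lem}\label{lem:assoc}
Assume that $\beta=b$ and $\rho=0$ at a point. Then $K$ vanishes at this point if and only if the fibre of $\cT$ is associative.
\end{lem}
\begin{proof}
The condition $K=0$ means that $\la J_XY,Z\ra=0$ for all $X,Y,Z\in TM$, so it follows from associativity. Conversely, assume that it holds. Pairing $J_Xv+QJ_X\nu=0$ first with $Y\in TM$ and then with $\nu$ shows that $J_X=0$. Hence $J_a=0$ for $a\perp\one$. Every plane in the fibre meets $\one^\perp$ in a line, so all sectional curvatures of $[L_a,L_b]$ vanish. Thus $[L_a,L_b]=0$.
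\end{proof}

\subsection{The models}\label{sec:models}
We now verify \eqref{Q} for the models and compute $K$.

\begin{lem}\label{lem:exp}
Let $\cJ$ be as in Definition~\ref{defn:models} and let $\Phi(y)=\la\one,e^y\ra$. For every $y\in\cJ$, the forms $d^2\Phi_y$ and $d^3\Phi_y$ are the metric and the form $T$ of a metrised algebra with unit $\one$. In this algebra, $H=d^4\Phi_y$ and $\rho=0$.
\end{lem}
\begin{proof}
By \ref{J1}, identities in two variables $x,y$ may be derived in the free associative algebra, where $J_y=\frac14\mathrm{ad}_y^2$. We write $x'=\mathrm{ad}_yx$. We have $d\Phi_y=\la e^y,\cdot\ra$, and
\[
d\exp_y=e^{L_y}\sum_{j\geq0}\frac{J_y^j}{(2j+1)!}=e^{L_y}\bigl(1+\tfrac16J_y\bigr)
\]
is invertible. So $d^2\Phi_y$ is non-degenerate. The element $\one$ is the unit since $\Phi(y+t\one)=e^t\Phi(y)$.

For a polynomial $\kappa=\sum\kappa_{ijl}y_0^iy_1^jy_2^l$ put $\{\kappa\}=\sum\kappa_{ijl}y^ixy^jxy^l$. Let $m=y_1-\frac12(y_0+y_2)$ and $p=\frac12(y_0-y_2)$. For $\kappa\in\R[m,p^2]$, the element $\{\kappa\}$ is invariant under reversal and can be evaluated on $\cJ$. Let $I$ be the set of those $\kappa\in\R[m,p^2]$ for which it vanishes identically on $\cJ$. This is an ideal. Indeed, $\{p^2\kappa\}=J_y\{\kappa\}$, and $\{m\kappa\}+2L_y\{\kappa\}$ is the derivative of $\{\kappa\}$ with respect to $x$ in the direction $L_yx$. Clearly $p^4\in I$.

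Differentiating $J_y^2x=0$ with respect to $y$ in the direction $x$ gives $3[x,x''']+2[x',x'']=0$. For a second relation, let $J_{a,b}$ be the polarisation of $J_a$. It satisfies $\la J_{y,z}x,w\ra=\la J_{x,w}y,z\ra$. Differentiating $\la J_yx,J_yx\ra=0$ with respect to $y$ therefore gives $J_{x,w}y=0$ for $w=J_yx$, that is, $[x,x''']-[x',x'']=0$. Since
\[
[x,x''']=\{2m^3+6mp^2\},\qquad [x',x'']=\{2mp^2-2m^3\},
\]
the ideal $I$ contains $m^3$ and $mp^2$. It thus contains all monomials of $\R[m,p^2]$ of degree at least three in $(m,p)$.

The second differential $d^2\exp_y(x,x)$ equals $\{2\exp[y_0,y_1,y_2]\}$, where the square brackets denote the divided difference. Hence $d^2\exp_y(x,x)=d\exp_y(w)$, where $w=\{\kappa\}$ and
\[
\kappa=2\exp[p,m,-p]\,\frac p{\sinh p}=1+\tfrac13m+\tfrac1{12}(m^2-p^2)+\dots
\]
The omitted terms lie in $I$, so $w=x^2+\frac16[x,x']-\frac1{12}(x')^2$. By construction, $w$ is the square of $x$ in the algebra at $y$. It does not change when $y$ moves in the direction $x$. Therefore $d^3\exp_y(x,x,x)=d^2\exp_y(x,w)$, and pairing with $x$ gives $d^4\Phi_y=H$.

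Differentiating this identity gives $d^5\Phi_y(a,a,a,a,z)=\frac13\la4a^4-a^2a^2,z\ra$, with the product and metric at $y$. Polarising the case $z=a$ gives $\frac15\la4a^4+a^2a^2,z\ra$ for the same quantity. Thus $\rho=0$.
\end{proof}

\begin{prop}\label{prop:models}
All models are quasi-abundant. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item In type \textup{(E)}, the Jacobi operators $K(\cdot,X)X$ have square zero, so that $\Ric K=0$. We have $K=0$ if and only if $\cJ$ is associative.
\item In type \textup{(R)}, $K=b\wedge G$, and $K$ vanishes on no open set.
\item In type \textup{(D)}, neither $\Ric K$ nor the Weyl part of $K$ vanishes.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $y$ be a local lift of $M=\Sigma_\cJ$ to $\{\Phi=0\}\subset\cJ$. We equip $M\times\cJ$ with the algebras of Lemma~\ref{lem:exp} and embed $TM$ in it by $-\frac12dy$. Since $d^2\Phi(\one,\cdot)=d\Phi$ and $d^2\Phi(\one,\one)=\Phi$, the unit is null and $TM$ is a complement of $\R\one$ in $\one^\perp$. So the product has the form \eqref{eq:product}. The connection $\cD=d-L$ is metric and satisfies $\cD_Z\one=-Z$ and $\cD_YZ-\cD_ZY=[Y,Z]$. It therefore has the form \eqref{eq:conn} with $P$ symmetric. Modulo $\one$, the identity $d=\cD+L$ reads
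\begin{equation}\label{eq:quot}
d_ZX=D_ZX+ZX+2\la Z,X\ra\nu,\qquad d_Z\nu=(\beta-P)Z .
\end{equation}
Thus $\xi=2\nu$ is a relative normalisation of $-\frac12\Sigma_\cJ$, with the metric and cubic induced on $TM$ and with $A=2(P-\beta)$. By Lemma~\ref{lem:exp}, $\cD_ZT=-2H_Z+3H_Z$, so $E=0$. Now \eqref{eq:E0} gives \eqref{Q} with $b=\beta$. Equations \eqref{eq:Drho} and \eqref{eq:S3} give $J_X^2Z=0$, so the Jacobi operators of $K$ have square zero. If $\cJ$ is associative, then the product at $y$ is independent of $y$. The last claim thus follows from Lemma~\ref{lem:assoc}.

(ii) Consider more generally a non-degenerate level set of $F=F_0-\varphi(z)$, where $F_0$ is a polynomial of degree at most two and $z$ is a linear function. Then $C=\frac12\varphi'''dz^3$ and $[C_X,C_Y]=0$. By \eqref{eq:level}, condition \eqref{Q} amounts to
\begin{equation}\label{eq:ode}
\varphi''''+(\varphi''')^2|dz|^2=0,
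\end{equation}
and in that case
\begin{equation}\label{eq:brot}
K=b\wedge G,\qquad 8b=3\varphi'''dz(\xi)\,dz^2-\tfrac32d^2F(\xi,\xi)\,G .
\end{equation}
For a central quadric, $\varphi=0$ and $d^2F(\xi,\xi)\neq0$. For the two other choices of $F_0$, and arbitrary $\varphi$, one finds the following values. Non-degeneracy means $\sd\neq0$.
\[
\begin{array}{c|c|c|c|c}
F_0&\sd&|dz|^2&dz(\xi)&d^2F(\xi,\xi)\\ \hline
\frac12q(x)&2\varphi\varphi''-\varphi'^2&-2\varphi/\sd&-\varphi'/\sd&\varphi''/\sd\\
\frac12q(x)-wz&z^2\varphi''-2z\varphi'+2\varphi&-z^2/\sd&-z/\sd&1/\sd
\end{array}
\]
In both rows $\varphi'''|dz|^2=-\sd'/\sd$, so \eqref{eq:ode} says that $\varphi'''/\sd$ is constant. This constant is $1$ for \eqref{R1} and $3$ for \eqref{R2}. Conversely, every solution with $\varphi'''\neq0$ takes one of these forms after rescaling the coordinates and $F$. In the second row one uses $\sd'=z^2\varphi'''$ for this.

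Suppose that $K=0$ on an open set. For $n\geq3$ this forces $d^2F(\xi,\xi)=0$, which is impossible. For $n=2$ it forces $\tr b=0$. For \eqref{R2} this means $3z^3=1$. For \eqref{R1} it means $\varphi''=2\varphi\varphi'$, and differentiation then gives $\varphi'=0$. Both are impossible.

(iii) The model is homogeneous under the group preserving $N$, so we may work at the unit, with $F=N$. Denote the Jordan product by $\circ$ and the generic trace by $\tau$. The tangent space is $\ker\tau$, we have $Q=-\tau(X\circ X)$, and $XY$ is the trace-free part of $X\circ Y$. The Cayley--Hamilton identity gives $h=-\frac16Q^2$, and $\xi$ is $-\frac13$ times the unit. By \eqref{eq:level}, \eqref{Q} holds with $b=-\frac1{24}G$. As the algebra is simple, $\tr C_X=0$. The Laplacian of $h$ then gives $\mathscr U=-\frac{n+2}{12}G$, so $\Ric K=\frac14G$.

Take a complex Jordan frame $e_1,e_2,e_3$ and the null vector $X=\sum\omega^je_j$, where $\omega=e^{2\pi i/3}$. On the Peirce space of $e_i$ and $e_j$, $i\neq j$, the operator $K(\cdot,X)X$ is multiplication by $\frac14(\omega^i-\omega^j)^2$. These three numbers are distinct. If the Weyl part vanished, the operator would be scalar on $X^\perp/\C X$.
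\end{proof}

\begin{rmk}
For associative $\cJ$, the connection $\cD$ in part (i) is flat. So $P=\mathsf P^G$ is a Codazzi tensor, and $G$ is conformally flat also for $n=3$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:class} for $n\geq3$}\label{sec:proof}
Propositions~\ref{prop:K} and~\ref{prop:models} show that hypersurfaces of the three types are quasi-abundant, that the types exclude each other, and which of them are abundant. By Lemma~\ref{lem:analytic}, a quasi-abundant hypersurface that shares an open piece with a model (E) or (D) is contained in it. For every $n\geq2$ it therefore remains to find a local model near each point of a dense open set, and we shrink $M$ freely.

Where $U$ vanishes identically, the hypersurface is a central quadric or a paraboloid. Paraboloids are of type (E), with the product \eqref{eq:product} in which $C,\beta,\gamma,\delta$ vanish. We may thus assume that $U$ has no zeros, so that $c\not\equiv0$. For the rest of this subsection, except in Lemmas~\ref{lem:flat} and~\ref{lem:rot}, let $n\geq3$.

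\subsubsection{The Jordan identity}

\begin{prop}\label{prop:jordan}
One can choose $k$, $\gamma$ and $\delta$ such that, with \eqref{eq:choice}, we have $\rho=0$ and
\begin{gather}
K(v,X)X\equiv-\tfrac32kc\,X,\label{eq:k}\\
\Theta_Z[X]=3k\,v(Z)+2\la X,Z\ra\ell(X)+Q\bigl(\tfrac12\ell-\tfrac34dk\bigr)(Z)\label{eq:Theta2}
\end{gather}
for some $1$-form $\ell$.
\end{prop}
\begin{proof}
\emph{Step 1: the form of $\Theta^0$.} We first take $k$, $\gamma$ and $\delta$ to be zero, so that $\Theta=\Theta^0$. Let $X$ be null and $Y\perp X$, and put $p_1=\Theta^0_Y[X]$ and $p_2=\Theta^0_X(X,Y)$. The derivative of the polynomial $\theta$ in the direction $Y$ is $p_1+2p_2$. From \eqref{eq:rho} and \eqref{eq:ricci} we read off
\begin{align*}
\la X*\rho(X),Y\ra&=-\tfrac32\theta\,v(Y),\\
\la\rho'_X(X*X),Y\ra&=-\tfrac32\theta\,v(Y)+c\,(6p_1-3p_2),\\
\la\rho'_X(Y),X*X\ra&=-\tfrac32\theta\,v(Y)-\tfrac32c\,(p_1+2p_2).
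\end{align*}
Identity \eqref{eq:S1} therefore gives
\begin{equation}\label{eq:rel1}
c\,(p_1-2p_2)+\theta\,v(Y)=0 .
\end{equation}
The identity $\la\rho(X),Y\ra=0$ holds for such pairs $X,Y$ at every point of $M$. We extend $X$ and $Y$ by radial $D$-parallel transport. At the base point, $\cD_XX$ and $\cD_XY$ are multiples of $\one$, so $\la(\cD_X\rho)(X),Y\ra=0$. We also have $\la\dot\rho[E_X](X),Y\ra=\theta\,v(Y)-c\,p_2$. Hence \eqref{eq:Drho} and \eqref{eq:S2} give
\begin{equation}\label{eq:rel2}
c\,(7p_1-5p_2)-2\theta\,v(Y)=0 .
\end{equation}
Equations \eqref{eq:rel1} and \eqref{eq:rel2} imply $c\,p_1=c\,p_2=\theta\,v(Y)$. So $c\,d\theta=\theta\,dc$ along the null cone, and $\theta\equiv kc$ for a smooth real function $k$ on $M$. This proves \eqref{eq:k}.

Moreover, $p_1=k\,v(Y)$ for all $Y\perp X$. Thus $\Theta^0_Z[X]-k\,v(Z)=\ell_1(X)\la X,Z\ra$ for null $X\ne0$ and all $Z$. The function $\ell_1$ is regular and homogeneous of degree one on the punctured cone, hence linear by normality. We conclude that there are $1$-forms $\ell_1,\ell_2$ with
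\begin{equation}\label{eq:Theta0}
\Theta^0_Z[X]=k\,v(Z)+\la X,Z\ra\ell_1(X)+Q\,\ell_2(Z).
\end{equation}

\emph{Step 2: the choice of $\gamma$.} Put $\gamma=\frac34\ell_1-3\ell_2$. Inserting \eqref{eq:Theta0} into \eqref{eq:ricci} gives
\[
\cR+\Lambda(b)=\tfrac34k\,\Lambda(G)-Q\bigl(Q\gamma-\gamma(X)X\bigr).
\]
With this $k$ and $\gamma$, Equation \eqref{eq:rho} reduces to $\rho(X)=\sigma(X)\one$. Equation \eqref{eq:Theta} becomes \eqref{eq:Theta2}, with $\ell=4\ell_2-\frac12\ell_1$.

\emph{Step 3: the choice of $\delta$.} Pairing \eqref{eq:S1} at $a=X$ with an arbitrary $Y\in TM$ gives
\[
2Q\la\rho'_X(\nu),Y\ra+3Q\,d\sigma(Y)=10\,\sigma\la X,Y\ra .
\]
So $\sigma=Q\,s[X]$ for a symmetric form $s$, and $\la\rho'_X(\nu),Y\ra=2s[X]\la X,Y\ra-3Q\,s(X,Y)$. Pairing \eqref{eq:S1} with $\nu$ instead gives
\begin{equation}\label{eq:sc}
0\equiv2\,d\sigma(v)+3\la\rho'_X(\nu),v\ra\equiv10\,c\,s[X].
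\end{equation}
Hence $\sigma$ is a multiple of $Q^2$, and we choose $\delta$ so that $\sigma=0$.

\emph{Step 4.} Now $\rho$ vanishes on $\one^\perp$. Suppose that $\rho(X+t\nu)=t^j\rho_j(X)+O(t^{j+1})$ with $j\geq1$. The coefficient of $t^{j-1}$ in \eqref{eq:S1} gives $2Q\rho_j+3\la\rho_j,X*X\ra\one=0$. Pairing with $X*X$ shows that $\la\rho_j,X*X\ra=0$, so $\rho_j=0$. By induction, $\rho=0$.
\end{proof}

We may assume that $k$ vanishes either identically or nowhere. By \eqref{eq:k}, \eqref{eq:conf} and Lemma~\ref{lem:Kinv}, a rescaling replaces $k$ by $\Omega^{-2}k$. \emph{We choose the normalisation so that $k$ is constant.}

Since $\rho=0$, Equations \eqref{eq:Drho} and \eqref{eq:S3} give
\begin{equation}\label{eq:second}
\tfrac43J_a^2Z+\dot\rho[E_Z](a)=0\qquad(a\in\cT,\ Z\in TM).
\end{equation}
As $J_a(a*a)=0$, it follows that
\begin{equation}\label{eq:scalar}
\la\dot\rho[E_Z](X),X*X\ra=0 .
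\end{equation}
On the null cone this reads
\begin{equation}\label{eq:scalar0}
h\,\Theta_Z[X]\equiv2c\,\Theta_Z(X,v).
\end{equation}
For null $X$ and $Z\perp X$ we insert \eqref{eq:Theta2} and obtain
\[
3k\bigl(h\,v(Z)-2c\la X^3,Z\ra\bigr)-2c\,\ell(X)v(Z)-c^2\ell(Z)=0 .
\]
The case $Z=X$ gives
\begin{equation}\label{eq:kh}
kh\equiv-c\,\ell(X).
\end{equation}
Differentiating \eqref{eq:kh} along the cone gives $4k\la X^3,Z\ra=-3\ell(X)v(Z)-c\,\ell(Z)$. Substituting this back, we find $c\,\ell(Z)=\ell(X)v(Z)$. Therefore
\begin{equation}\label{eq:dich}
\ell(X)^3/c\ \text{ is constant on the null cone.}
\end{equation}

We say that $c$ \emph{is a cube} at a point if $c\equiv m(X)^3$ for a real covector $m$. This is a closed condition, so it is enough to consider the following three cases.

\subsubsection{The case $k=0$}
By \eqref{eq:kh} we have $\ell=0$, so $\Theta=0$. Equation \eqref{eq:scalar} becomes
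\[
-2c\,\Gamma_Z(X)+3Q\,\Gamma_Z(v)+Q^2\Delta_Z=0 .
\]
Restriction to the cone shows that $\Gamma=0$, and then $\Delta=0$. Thus $E=0$, and the next lemma applies.

\begin{lem}\label{lem:flat}
Let $n\geq2$, and assume \eqref{eq:choice} with $k=0$. If $\rho=0$ and $E=0$, then $f$ is of type \textup{(E)}.
\end{lem}
\begin{proof}
By \eqref{eq:second}, $J_a^2$ annihilates $TM$. It also annihilates $\one$ and $a$. So $J_a^2=0$ for $a\notin\one^\perp$, and hence for all $a$. The fibre $\cJ$ of $\cT$ at a point $o$ is thus as in Definition~\ref{defn:models}.

The connection $\cD+L$ preserves $\one$. On $\cT/\R\one$ it is given by \eqref{eq:quot}, so it is the flat connection $\bar\nabla$ if we identify $2\nu$ with $\xi$. Its curvature endomorphisms therefore take values in $\R\one$. Since $(\cD_YT)(Z,\cdot,\cdot)$ is symmetric in $Y$ and $Z$, they equal $R^\cD(Y,Z)+[L_Y,L_Z]$ and are skew-adjoint. A skew-adjoint map of rank at most one is zero, so $\cD+L$ is flat.

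We use it to identify $\cT$ locally with $M\times\cJ$. The inclusion of $TM$ is a closed $\cJ$-valued $1$-form. We write it as $-\frac12dy$ with $y(o)=0$, so that $f$ is affinely congruent to $y$ modulo $\one$. The fibre metric $g$ and the form $T$ satisfy
\[
dg=T(dy,\cdot,\cdot),\qquad dT=H(dy,\cdot,\cdot,\cdot),
\]
where $H$ is a rational function of $g$ and $T$. By Lemma~\ref{lem:exp}, the pair $(d^2\Phi_y,d^3\Phi_y)$ solves the same system, with the same value at $o$. The two solutions coincide, and $\Phi(y)=g(\one,\one)=0$.
\end{proof}

\subsubsection{The case where $k\neq0$ and $c$ is nowhere a cube}
By \eqref{eq:dich} we have $\ell=0$, so $\Theta_Z=3kC_Z$. Now \eqref{eq:kh} and \eqref{eq:scalar0} show that both $h$ and its gradient $4X^3$ vanish on the cone. Hence $h=\lambda Q^2$ for a function $\lambda$. Differentiating with respect to $X$ gives
\begin{equation}\label{eq:eik}
X^3=\lambda QX,\qquad v^2=\lambda(2cX-Qv),\qquad \cR=-\lambda\Lambda(G).
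\end{equation}
With $B=\beta-\lambda G$, the equation $\rho(X)=0$ implies $\Lambda(B)+Q(Q\gamma-\gamma(X)X)=0$. For null $X$ and $Y\perp X$ this gives $B[X]v(Y)=cB(X,Y)$, so $B[X]^3/c^2$ is constant on the cone. If this constant were not zero, the square of $c/B[X]$ would be a multiple of $B[X]$. By normality, $c/B[X]$ would be linear, and $c$ would be a cube. Hence $B$ is a multiple of $G$. Since $\Lambda(G)\not\equiv0$, we get $B=0$, and then $\gamma=0$.

The vanishing of \eqref{eq:E0} now says that $(D_ZC)(X,X,X)=3Q(P+2\lambda G)(X,Z)$. The covariant derivative of $h=\lambda Q^2$ gives $(D_ZC)(X,X,v)\equiv0$, that is, $c\,(P+2\lambda G)(X,Z)\equiv0$. So $P=-2\lambda G$ and $DC=0$, and $\lambda$ is constant. By \eqref{eq:E1}, $\Theta_Z=-3\lambda C_Z$. Thus $\lambda=-k$, and \eqref{eq:choice} gives $A=2kG$.

After a translation, $\xi=-2kf$. At each point of $M$ we define a cubic form on $\R^{n+1}$ by
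\[
N(tf+X)=t^3+3ktQ-2kc .
\]
If $t$ is constant and $D_ZX=0$, then $\bar\nabla_Z(tf+X)=tZ+ZX-2k\la Z,X\ra f$. By \eqref{eq:eik}, the differential of $N$ at $tf+X$ annihilates this vector. As $DC=0$, the form $N$ does not depend on the point. So $f(M)\subset\{N=1\}$.

We identify $N$ as in \cite{Tk}. Fix a point $o$, and give $\R^{n+1}$ the product with unit $e=f(o)$ and $X\circ Y=XY-2k\la X,Y\ra e$. It is metrised by the form $3(t^2-2kQ)$. By \eqref{eq:eik},
\[
X\circ(X\circ X)=-3kQX-2kc\,e,\qquad (X\circ X)\circ(X\circ X)=-3kQ\,X\circ X-2kcX .
\]
So this is a Jordan algebra by Lemma~\ref{lem:alg}. It has degree three because $c\not\equiv0$. Its generic norm is $N$, and its generic trace form is $3(t^2-2kQ)$. By \ref{J3}, its complexification is either simple, or the sum of $\C$ and a simple ideal of dimension $n$. In the latter case, $N=z\,q(x)$ in suitable real coordinates, and $F=q(x)-1/z$ shows that $c$ is a cube. Therefore $f$ is of type (D).

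\subsubsection{The case where $k\neq0$ and $c$ is everywhere a cube}
Write $c=m(X)^3+3Q\mu(X)$ with smooth $1$-forms $m\neq0$ and $\mu$. Then $v\equiv m(X)^2m+2\mu(X)X$ and $h\equiv c\,(|m|^2m+4\mu)(X)$. By \eqref{eq:dich}, $\ell$ is a multiple of $m$. By \eqref{eq:kh}, so is $\mu$, say $\mu=\lambda m$.

It follows that $X$ and $m$ span a subalgebra of the tangent space. This subalgebra contains $\cR$, and $\cR\perp X$. So for generic null $X$, the vector $\cR$ is a multiple of $X$. Then $\rho(X)=0$ gives $\beta[X]v(Y)=c\,\beta(X,Y)$ for $Y\perp X$. Thus $\beta[X]/m(X)^2$ is constant on the cone. Moreover,
\[
X^3\equiv(|m|^2+4\lambda)\,m(X)^2\bigl(m(X)m+\lambda X\bigr).
\]
The vanishing of \eqref{eq:E0} gives $3m(X)^2(D_Zm)(X)\equiv\la Z,X^3\ra+4\la X,Z\ra\beta[X]$. Dividing by $m(X)^2$, we see that $Dm$ lies in the span of $m\otimes m$ and $G$. Finally, $K\neq0$ by \eqref{eq:k}. The following variant of the argument of Pick and Berwald completes the proof of Theorem~\ref{thm:class} for $n\geq3$.

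\begin{lem}\label{lem:rot}
Let $(f,\xi)$ be quasi-abundant with $n\geq2$ and $K$ nowhere zero. Assume that
\[
c=m(X)^3+3\lambda Q\,m(X),\qquad Dm\in\Span(m\otimes m,G),
\]
for a function $\lambda$ and a nowhere vanishing $1$-form $m$. If $n=2$, assume also that $m$ is a non-null eigenvector of $A$, and that $\ker m$ is spanned by a vector field preserving $G$, $C$ and~$m$. Then $f$ is of type \textup{(R)}.
\end{lem}
\begin{proof}
The form $m$ is closed, and $\nabla m=a\,m\otimes m+rG$ for some functions $a,r$. Extend $m$ to a field $\zeta$ of covectors of $\R^{n+1}$ by $\zeta(\xi)=r$. Then
\[
d\zeta=a\,m\otimes\zeta+\eta\otimes\Xi,\qquad \eta=dr+Am-ar\,m .
\]
Evaluating $dd\zeta=0$ on $X\in\ker m$ gives $\eta\wedge X=0$. For $n\geq3$ this implies $\eta=0$. The same is true for $n=2$, where $\eta$ is a multiple of $m$ by the additional hypotheses. Hence $\zeta=\psi\,dz$ for a linear function $z$ on $\R^{n+1}$ and a function $\psi$ with $d\psi=a\psi\,m$.

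Next, extend $G$ to a field $\tilde G$ of symmetric forms on $\R^{n+1}$ with $\tilde G(\xi,X)=-2\lambda m(X)$. From $\nabla G=-2C$ we obtain
\[
d\tilde G=-2\psi^2m\otimes dz^2-2\lambda m\otimes\tilde G+\alpha\cdot\Xi,
\]
where $\alpha$ is a covector-valued $1$-form and the dot is the symmetric product. Evaluating $dd\tilde G=0$ on $(X,X)$ shows that $Q\,d(\lambda m)$ is a constant non-zero multiple of $\alpha(X)\wedge X$. For $n\geq3$, the exterior product with $X$ gives $d(\lambda m)=0$. For $n=2$ this holds by hypothesis. We can thus remove the second term by multiplying $\tilde G$ and $\Xi$ by a common positive factor, and we pass to the corresponding normalisation.

Since $\alpha(X)\wedge X=0$ for all $X$, the restriction of $\alpha$ to $TM$ is a multiple of $G$. We remove it by adding a multiple of $\Xi^2$ to $\tilde G$. Then $d\tilde G=\omega\otimes dz^2+\alpha_0\otimes\Xi^2$, where the $1$-form $\omega$ is a multiple of $dz$. Evaluating $dd\tilde G=0$ on $(X,\xi)$ for $X\in TM$ gives $\alpha_0\wedge X=0$, since $\omega$ is closed. So $\alpha_0=0$, and $\tilde G=d^2F$ along $M$, where $F=F_0-\varphi(z)$ with a quadratic form $F_0$.

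Now $d(\Xi+dF)$ vanishes on $TM$, so it equals $\eta_0\otimes\Xi$ for a $1$-form $\eta_0$. One more differentiation gives $\eta_0\wedge X=0$ for all $X$. Hence $\Xi+dF$ is constant. After adding an affine function to $F_0$, we have $\Xi=-dF$ and $f(M)\subset\{F=0\}$.

By completing squares, we can write $F=\frac12q(x)-z\,l_1(w)-l_0(w)-\varphi(z)$, where $q$ is non-degenerate and $l_0,l_1$ are linear forms in the remaining variables $w$. Suppose that $0\neq w_0\in\ker l_1$. By non-degeneracy $l_0(w_0)\neq0$, so $\xi$ is a multiple of $w_0$, and \eqref{eq:brot} gives $K=0$. This is excluded, so $\ker l_1=0$. After a translation of $z$ we are in one of the two rows of the table in the proof of Proposition~\ref{prop:models}. There $\varphi'''\neq0$ because $U\neq0$, so $f$ is congruent to a piece of \eqref{R1} or \eqref{R2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corr}}
We use Theorem~\ref{thm:class}, whose proof for $n=2$ is completed in Section~\ref{sec:2D}. Parts (iii) and (iv) follow from it and from Propositions~\ref{prop:K} and~\ref{prop:models}. Part (ii) is Example~\ref{ex:nil} below. By the correspondence of \cite{CV}, part (i) amounts to showing that $K=0$ in type (E), in the signatures concerned.

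The Jacobi operators $K(\cdot,X)X$ are self-adjoint and have square zero. If $G$ is definite or Lorentzian, then $X^\perp$ is definite for an open set of vectors $X$. The Jacobi operator vanishes for these, hence for all $X$. So $K=0$.

Now let $n\leq4$. We show that $\cJ\otimes\C$ is associative. For an idempotent $e$, the operator $J_e=L_e-L_e^2$ is diagonalisable by the Peirce decomposition. It is also nilpotent, hence zero. So $e$ splits the algebra into two orthogonal ideals. By \ref{J2}, it suffices to consider a summand $\C\one\oplus\mathfrak m$ with $\mathfrak m\neq0$ nilpotent. The line $\mathfrak m^\perp$ annihilates $\mathfrak m$ and is therefore contained in $\mathfrak m$. Associativity means that $\la a_1a_2,a_3a_4\ra$ is totally symmetric, and this can be tested on the nilpotent metrised Jordan algebra $\mathfrak n=\mathfrak m/\mathfrak m^\perp$, of dimension at most four.

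A non-null vector in the annihilator $(\mathfrak n^2)^\perp$ splits off, so we may assume that the annihilator is isotropic. If it has dimension two, then it equals $\mathfrak n^2$, and all triple products vanish. Otherwise $\dim\mathfrak n/\mathfrak n^2\leq1$, and $\mathfrak n$ is generated by one element. In both cases $\mathfrak n$ is associative. \qed

\section{The classification in dimension 2}\label{sec:2D}

For $n=2$ the null cone is a pair of lines, and the relations obtained on it in Section~\ref{sec:proof} are too weak. We compute in asymptotic coordinates instead. As before, we assume that $U$ has no zeros and work locally on a dense open set.

Take the Blaschke normalisation and write $G=2e^\psi dx\,dy$, where $x$ and $y$ are real or complex conjugate. Then $C=c_1dx^3+c_2dy^3$, and \eqref{Q} says that $\partial_x(c_1e^{-3\psi})=0=\partial_y(c_2e^{-3\psi})$. After reparametrising $x$ and $y$, and possibly interchanging them and changing the sign of $\xi$, we have
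\[
C=e^{3\psi}(dx^3+\epsilon\,dy^3),\qquad\epsilon\in\{0,1\}.
\]
In the next lemma we abbreviate
\[
p=e^{2\psi},\quad a=\psi_x,\quad\bar a=\psi_y,\quad r=\psi_{xy},\quad s=\psi_{xx}+2a^2,\quad\bar s=\psi_{yy}+2\bar a^2 .
\]

\begin{lem}\label{lem:2D}
Near each point of a dense open set, either $K=0$ or $f$ is of type \textup{(R)}.
\end{lem}
\begin{proof}
The structure equations are $f_{xx}=af_x+pf_y$, $f_{yy}=\epsilon pf_x+\bar af_y$ and $f_{xy}=e^\psi\xi$. They imply
\[
\xi_x=e^{-\psi}(r+\epsilon p^2)f_x+3e^\psi\bar af_y,\qquad \xi_y=3\epsilon e^\psi af_x+e^{-\psi}(r+\epsilon p^2)f_y ,
\]
and $\xi_{xy}=\xi_{yx}$ gives
\begin{equation}\label{eq:r}
r_x=ar-6\epsilon p^2a+3p\bar s,\qquad r_y=\bar ar-6\epsilon p^2\bar a+3\epsilon ps .
\end{equation}
By definition, $s_y=r_x+4ar$ and $\bar s_x=r_y+4\bar ar$. We have $\Scal^G=-2e^{-\psi}r$ and $|U|^2=2\epsilon e^{3\psi}$. So by Proposition~\ref{prop:K}, $K=0$ is equivalent to $r=2\epsilon p^2$.

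Let $\epsilon=0$. Then $r_{xy}=r_{yx}$ gives $\bar s_y=-\bar a\bar s$. Cross-differentiating this with $\bar s_x=5\bar ar$ gives $r\bar s=0$. On an open set where $r\neq0$ we would get $\bar s=0$, then $\bar a=0$, and then $r=\bar a_x=0$. So $r=0$ and $K=0$.

Let $\epsilon=1$. Now $r_{xy}=r_{yx}$ says that $s_x+as$ and $\bar s_y+\bar a\bar s$ are the same function $\chi$. Differentiating the first expression, we find
\begin{align*}
\chi_y&=6rs+3p^2s-48p^2a^2+24pa\bar s+15p\bar ar-18p^3\bar a,\\
\chi_{yx}&=(6r+3p^2)\chi+42ps\bar s+165pa\bar ar-342p^3a\bar a+15pr^2-18p^3r+p^2(45\bar a\bar s-51as).
\end{align*}
The system is symmetric in $x$ and $y$, so $\chi_{yx}=\chi_{xy}$ gives $as=\bar a\bar s$.

Consider an open set on which $a^3\neq\bar a^3$. By \eqref{eq:r}, if one of $a,\bar a$ vanishes on an open set, then so does the other. So we may assume that $a\bar a\neq0$, and write $s=\mu\bar a$ and $\bar s=\mu a$. The derivative of $as=\bar a\bar s$ with respect to $x$ is
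\[
a\,(\chi-3\mu a\bar a-\mu r)+\bar a^2(\mu^2-3p\mu+6p^2-5r)=0 .
\]
The derivative with respect to $y$ is the same equation with $a$ and $\bar a$ interchanged. Since $a^3\neq\bar a^3$, we get $5r=\mu^2-3p\mu+6p^2$. It follows that $\bar s_x=\mu^2\bar a$. Comparison with $(\mu a)_x$ gives $\mu_x=2\mu a$, and likewise $\mu_y=2\mu\bar a$. Hence $\mu=\mu_0p$ and $r=r_0p^2$, with constants satisfying $5r_0=\mu_0^2-3\mu_0+6$. Equation \eqref{eq:r} gives $r_0=\mu_0-2$. Thus $(\mu_0-4)^2=0$ and $r_0=2$, so $K=0$.

It remains to consider an open set on which $a^3=\bar a^3$ and $K\neq0$. If $x$ and $y$ are complex, we may multiply them by conjugate cube roots of unity. So we may assume that $a=\bar a$, and $\psi$ is a function of $x+y$. Then $m=e^\psi(dx+dy)$ and $\lambda=-\frac12e^\psi$ satisfy all hypotheses of Lemma~\ref{lem:rot}.
\end{proof}

\begin{lem}
If $K=0$, then $f$ is of type \textup{(E)}.
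\end{lem}
\begin{proof}
By Lemma~\ref{lem:ricci}, $\theta\equiv0$. This imposes two linear conditions on the six components of $\Theta^0$, so \eqref{eq:Theta0} holds with $k=0$. Steps 2--4 in the proof of Proposition~\ref{prop:jordan} apply unchanged, with one exception. If $\epsilon=0$, then $c$ vanishes at $X=\partial_y$, and \eqref{eq:sc} does not show that the form $s$ of Step 3 vanishes there.

We check this directly. Since $K=0$ and $\rho(X)\in\R\one$ for all $X$, the vector $J_X\nu$ is orthogonal to $TM$. Therefore
\[
s[X]=\la J_X\nu,\nu\ra=\gamma(v)+Q\delta-\la bX,bX\ra .
\]
For $\epsilon=0$ and $X=\partial_y$ we have $v=0$, and \eqref{eq:DC} with $Z=\partial_x$ gives $b[X]=0$. So $bX$ is a multiple of $X$, and $s[X]=0$.

Hence $\rho=0$, and the fibres of $\cT$ are associative by Lemma~\ref{lem:assoc}. Equation \eqref{eq:second} reduces to $\dot\rho[E_Z]=0$. On the null cone, the tangential component of $\dot\rho[E_Z](X)$ is
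\[
(\Theta_Z\wedge G)(v,X)X=-(\tr\Theta_Z)\,cX=-3\ell(Z)\,cX .
\]
So $\ell=0$ and $\Theta=0$. By \eqref{eq:rho}, we then have $Q\Gamma_Z=\Gamma_Z(X)X$ for all $X$. Thus $\Gamma=0$, and then $\Delta=0$. Now Lemma~\ref{lem:flat} applies.
\end{proof}

These two lemmas complete the proof of Theorem~\ref{thm:class}.

\section{Applications and examples}\label{sec:ex}

\subsection{Examples in indefinite signature}

\begin{ex}\label{ex:nil}
Let $n\geq5$. Consider $\R^n$ with the coordinates $x_1,x_2,x_1',x_2',y_1,\dots,y_{n-4}$ and the forms
\[
Q=2x_1x_1'+2x_2x_2'+y_1^2\pm y_2^2\pm\dots\pm y_{n-4}^2,\qquad c=6x_1x_2y_1 .
\]
Let $\cJ$ be the algebra \eqref{eq:product} with $\beta,\gamma,\delta$ equal to zero. It is graded, with $\partial_{x_i}$, $\partial_{y_j}$, $\partial_{x'_i}$ and $\nu$ in degrees $1,2,3$ and $4$. For $a$ without component along $\one$, the element $\rho(a)$ lies in $\R\nu$. It is orthogonal to $\one$, hence zero. So $\cJ$ is a Jordan algebra. The operator $J_a$ annihilates $\one$ and raises degrees by at least two, so $J_a^2=0$. The algebra is not associative, because $(\partial_{x_1}*\partial_{x_2})^2=\nu$ while $\partial_{x_1}*\partial_{x_1}=0$. Up to sign, $\Sigma_\cJ$ is the graph of
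\[
\tfrac12Q+x_1x_2y_1+\tfrac16x_1^2x_2^2 .
\]
It is of type (E), so it satisfies \eqref{Q} and \eqref{P}, but it is not Weyl flat. Up to an overall sign, the forms $Q$ realise every signature not covered by Theorem~\ref{thm:corr}(i).
\end{ex}

\begin{ex}
Condition \eqref{Q} does not follow from the other conditions in general. Consider the graph of $x_1x_2+x_1^4+q(x_3,\dots,x_n)$. Its Blaschke normal is constant, its metric is flat, and $\mathscr U$ and $\Div U$ vanish. So it satisfies \eqref{W} and \eqref{P}, or \eqref{P2} and \eqref{X2} if $n=2$. But $h=0$, and \eqref{eq:level} shows that \eqref{Q} fails.
\end{ex}

\subsection{Convex hypersurfaces}
A real Jordan algebra of degree three contains an idempotent other than zero and the unit, and the trace form is positive on the trace-free part of this idempotent. So a model of type (D) has a definite metric precisely if the algebra is Euclidean. Theorem~\ref{thm:corr} thus takes the following form in the Riemannian case.

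\begin{cor}
A locally strongly convex hypersurface satisfying \eqref{Q} is abundant, or of type \textup{(R)}, or an open piece of the hypersurface of positive definite matrices of determinant one in $\mathrm{Herm}_3(\mathbb K)$, where $\mathbb K=\R,\C,\mathbb H,\mathbb O$.
\end{cor}

\subsection{Spherical tubes}
A real hypersurface in $\C^{n+1}$ is \emph{spherical} if it is locally CR equivalent to a non-degenerate hyperquadric. The following statement links abundant systems to the classification results of \cite{DY,FK,Isaev}.

\begin{cor}
A non-degenerate hypersurface $M\subset\R^{n+1}$, $n\geq2$, is abundant if and only if the tube $M+i\R^{n+1}$ is spherical.
\end{cor}
\begin{proof}
Write $M$ locally as the graph of $\phi$, with the vertical normalisation. The tube is spherical if and only if its Chern--Moser tensor vanishes \cite{CM}. This tensor is the Bochner tensor of the pseudo-K\"ahler metric with potential $\phi(\operatorname{Re}z)$ \cite{Web}. Up to a constant factor, the curvature of this metric is
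\[
\mathsf R(X,Z;Y,W)=d^4\phi(X,Z,Y,W)-4\la XZ,YW\ra,
\]
where $X,Z$ occupy the holomorphic slots. The Bochner tensor vanishes if and only if
\[
\mathsf R(X,Z;Y,W)=\la X,Y\ra B(Z,W)+\la X,W\ra B(Z,Y)+\la Z,Y\ra B(X,W)+\la Z,W\ra B(X,Y)
\]
for a symmetric form $B$. A tensor with the symmetries of $\mathsf R$ is determined by the expressions $\mathsf R(X,X;X,X)$ and $\mathsf R(X,X;Y,Y)-\mathsf R(X,Y;X,Y)$. By \eqref{eq:level}, equality of the first expression on both sides is \eqref{Q} with $b=-\frac14B$. Equality of the second is then $K=0$. The claim follows from Proposition~\ref{prop:K}.
\end{proof}

\appendix

\section{Derivation of Equation~\eqref{eq:ricci}}\label{app}

By \eqref{eq:gauss}, the Ricci identity for $C$ reads
\begin{multline}\label{eq:app1}
(D^2_{Y,X}C-D^2_{X,Y}C)(X,X,X)=-3\la R^G(Y,X)X,v\ra\\
=\bigl\la Y,\ 3\cR-\tfrac32\bigl(A[X]v-c\,AX+Q\,Av-A(X,v)X\bigr)\bigr\ra .
\end{multline}
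We compute the left hand side by differentiating \eqref{eq:DC}. The term $\la Z,X^3\ra=\la ZX,v\ra$ contributes
\begin{equation}\label{eq:app2}
2(D_YC)(X,X,v)-(D_XC)(X,Y,v)-(D_XC)(X,X,XY).
\end{equation}
The polarisation of \eqref{eq:DC} is
\begin{align*}
(D_ZC)(X_1,X_2,X_3)&=\mathsf T(Z,X_1,X_2,X_3)+\tfrac12\sum_{\mathrm{cyc}}\la X_1,X_2\ra A(X_3,Z),\\
\mathsf T(X,X,Z,\cdot)&=\tfrac13\bigl(vZ+2X(XZ)\bigr)\\
&\qquad+\tfrac43\bigl(b[X]Z+2b(X,Z)X+2\la X,Z\ra bX+Q\,bZ\bigr),
\end{align*}
where $\mathsf T$ is totally symmetric. Hence \eqref{eq:app2} is the scalar product of $Y$ with
\begin{multline*}
\tfrac13\cR-\tfrac83\bigl(b[X]v-c\,bX-b(X,v)X\bigr)+\tfrac43Q\,bv-4Q\,X(bX)\\
-\tfrac32A[X]v+\tfrac32c\,AX-\tfrac12A(X,v)X+Q\,Av-\tfrac12Q\,X(AX).
\end{multline*}
By \eqref{eq:codA}, the other terms of \eqref{eq:DC} contribute
\[
8Q(D_Yb)[X]-4Q(D_Xb)(X,Y)-4\la X,Y\ra(D_Xb)[X]+\tfrac32Q\bigl(A(v,Y)-A(X,XY)\bigr).
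\]
Put $\Psi_Z[X]=(D_Zb)[X]+\frac12A(Z,v)$ and $V=bv-X(bX)$. Equating the sum of the two contributions with \eqref{eq:app1} and multiplying by $\frac38$, we arrive at
\[
\la\cR+\Lambda(b)-\tfrac52QV,Y\ra=3Q\,\Psi_Y[X]-\tfrac32Q\,\Psi_X(X,Y)-\tfrac32\la X,Y\ra\Psi_X[X].
\]
By definition, $\Theta^0_Y[X]=\Psi_Y[X]+\frac23\la V,Y\ra$. Since $\la V,X\ra=0$ identically, we have $\theta=\Psi_X[X]$ and $\Theta^0_X(X,Y)=\Psi_X(X,Y)-\frac13\la V,Y\ra$. Substituting these gives \eqref{eq:ricci}. \qed

\end{document}
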